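# A short proof that spectra of differential operators can be computed with error control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colbrook and Hansen showed that spectra and pseudospectra of a large class of differential operators on $\mathbb R^d$ can be computed with one-sided error control from point samples of the coefficients, and that this is sharp in the Solvability Complexity Index (SCI) hierarchy. We give a short, self-contained proof of the whole classification. The algorithm tests residuals of cut-off polynomials, collects discs that meet the spectrum, and selects some of their centres. It needs no orthonormal basis, quasi-Monte Carlo theory or matrix computation. The same argument gives the companion classifications for entire coefficients and for operators on graphs. It also shows that the polynomial growth assumption on the coefficients can be dropped.

## 1. Introduction

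Discretising a differential operator on an unbounded domain can create false eigenvalues and miss parts of the spectrum. This leads to a basic question:

> *Can an algorithm that samples the coefficients converge to the spectrum, while guaranteeing that every point it outputs is close to the spectrum?*

The main theorem of Colbrook and Hansen [8, Theorem 3.3] answers this for coefficients of locally bounded variation, given a bound on the resolvent. If bounds on the variation are known, one-sided error control is possible and two-sided control is not. If the bounds are known only up to a constant factor, convergence is possible and neither kind of one-sided control is.

We reprove this theorem in full, together with the classifications for entire coefficients and for graphs [8, Theorems 3.6 and 3.8]. Two observations shorten the proof.

(I) *One vector is enough to certify a disc.* A small residual at $z$ shows that a disc about $z$ meets the spectrum. We may therefore search through any set of vectors that is dense in the graph norm. We use cut-off polynomials and replace the coefficients by step functions. Every integral can then be evaluated exactly.

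(II) *Certified discs are enough to recover a closed set.* One selection rule turns them into convergent approximations. It treats spectra and pseudospectra together, with known or unknown constants.

| Task | In [8] | Here |
|---|---|---|
| Test functions | Hermite basis, its core property, tail estimates (7.1, 7.7) | Weierstrass approximation (Lemma 6.2) |
| Integration | Halton discrepancy, Koksma–Hlawka inequality, a Banach algebra estimate, Cramér's inequality (7.4–7.7) | Step functions on a uniform grid (Lemma 6.3) |
| Resolvent norm | Smallest singular values, matrix inertia, Dini's theorem (6.7, 6.8, 7.2) | Single residuals (Proposition 6.1) |
| Output and error control | Local minimisation, a separate argument for pseudospectra, conversion of local error bounds (6.2, 6.5, 6.6) | One selection rule (Lemma 5.2) |

*Table 1. The two proofs of the upper bounds. Numbers in the middle column refer to statements in [8].*

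The cost is efficiency: our algorithm is an exhaustive search, whereas those in [8] are practical. We do not treat the separate results of [8] on decision problems and discrete spectra.

We recall the hierarchy in §2, state the theorems in §3 and discuss earlier work in §4. The upper bounds are proved in §5–§6 and the lower bounds in §7.

## 2. Classifications in the SCI Hierarchy

A computational problem consists of a set of inputs $\Omega$, a set $\Lambda$ of evaluations $\Omega\to\mathbb C$ that algorithms may read, and a problem function $\Xi$. Here $\Xi$ takes values in the non-empty closed subsets of $\mathbb C$, with the Attouch–Wets metric

$$
d_{\rm AW}(X,Y)=\sum_{m=1}^\infty 2^{-m}\min\Big\{1,\ \sup_{|x|\le m}|\operatorname{dist}(x,X)-\operatorname{dist}(x,Y)|\Big\}.
$$

A *general algorithm* (type $G$) reads finitely many evaluations, chosen adaptively, and behaves identically on any input for which these evaluations have the same values. An *arithmetic algorithm* (type $A$) is a general algorithm that produces a finite set by finitely many arithmetic operations and comparisons. A sequence of arithmetic algorithms must be given by a single program. Below, "compute" always refers to such a program, and a complex number is called rational if it lies in $\mathbb Q+i\mathbb Q$.

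For $\alpha\in\{A,G\}$, the problem $\{\Xi,\Omega\}$ lies in $\Delta_2^\alpha$ if there are algorithms $\Gamma_n$ of type $\alpha$ with $\Gamma_n(T)\to\Xi(T)$ for all $T\in\Omega$. The following classes require in addition that, for all $T$ and $n$:

- $\Delta_1^\alpha$: $d_{\rm AW}(\Gamma_n(T),\Xi(T))\le2^{-n}$;
- $\Sigma_1^\alpha$: $\Gamma_n(T)\subset X_n$ for some closed set $X_n$ with $d_{\rm AW}(X_n,\Xi(T))\le2^{-n}$;
- $\Pi_1^\alpha$: $\Xi(T)\subset X_n$ for some closed set $X_n$ with $d_{\rm AW}(X_n,\Gamma_n(T))\le2^{-n}$.

Taking $X_n=\Xi(T)$ shows that $\Delta_1^\alpha\subset\Pi_1^\alpha$.

## 3. Main Results

For a closed, densely defined operator $T$, put $\gamma(z)=\|(T-z)^{-1}\|^{-1}$, with $\gamma=0$ on $\mathrm{Sp}(T)$. For a given $\epsilon>0$, the pseudospectrum $\mathrm{Sp}_\epsilon(T)$ is the closure of $\{z:\gamma(z)<\epsilon\}$. Throughout, $\Xi$ denotes either $\mathrm{Sp}$ or $\mathrm{Sp}_\epsilon$, and all operators have non-empty spectrum.

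A *resolvent bound* for $T$ is a sequence of increasing homeomorphisms $g_m$ of $[0,\infty)$, which algorithms may evaluate at rational points, such that

$$
g_m(\operatorname{dist}(z,\mathrm{Sp}(T)))\le\gamma(z)\qquad(|z|\le m).\tag{3.1}
$$

An input is an operator together with the data describing it. In particular, coefficients are functions defined at every point.

### 3.1. Differential operators on unbounded domains

**The set-up.** Fix $d,N\in\mathbb N$, and write $|k|=\max_i k_i$ for a multi-index $k$. We consider closed operators $T$ on $L^2(\mathbb R^d)$ under the assumptions of [8]:

1. $C_0^\infty(\mathbb R^d)$ is a core of both $T$ and $T^*$.
2. On this core, $T=\sum_{|k|\le N}a_k\partial^k$ and $T^*=\sum_{|k|\le N}\tilde a_k\partial^k$, with measurable complex coefficients.
3. There are constants $A_k,B_k$ with $|a_k(x)|,|\tilde a_k(x)|\le A_k(1+|x|^{2B_k})$.
4. A resolvent bound is given.

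**Point samples.** Let $Q_r=[-r,r]^d$. Consider a non-empty set $I\subset\{1,\dots,d\}$ and a box $B=\prod_{i\in I}[s_i,t_i]\subset[-r,r]^I$. Define $\Delta_Ba$ by setting $x_i=r$ for $i\notin I$ and taking the difference of $a$ between $x_i=t_i$ and $x_i=s_i$ in each variable $i\in I$. The Hardy–Krause variation of $a$ on $Q_r$ is

$$
\mathrm{TV}_r(a)=\sum_{I\ne\emptyset}\ \sup\sum_B|\Delta_Ba|,
$$

where each supremum is over finite families of boxes in $[-r,r]^I$ with disjoint interiors. Since $\Delta_B$ is additive under subdivision, grid partitions give the same supremum.

The algorithm may sample the coefficients on $\mathbb Q^d$. It may also read positive numbers $b_r$ such that every coefficient $a\in\{a_k,\tilde a_k\}$ satisfies

$$
\sup_{Q_r}|a|+(3^d+1)\mathrm{TV}_r(a)\le Kb_r\qquad(r\in\mathbb N).\tag{3.2}
$$

In the class $\Omega^1_{\rm TV}$, we have $K=1$ and the constants $A_k,B_k$ are given. In the class $\Omega^2_{\rm TV}$, the constants $K=K(T)$, $A_k$ and $B_k$ are not given.

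**Theorem 3.1 (Point samples).**

$$
\Delta_1^G\not\ni\{\Xi,\Omega^1_{\rm TV}\}\in\Sigma_1^A,\qquad
\Sigma_1^G\cup\Pi_1^G\not\ni\{\Xi,\Omega^2_{\rm TV}\}\in\Delta_2^A.
$$

**Entire coefficients.** Now suppose that the coefficients are entire and that the algorithm reads the Taylor coefficients of the $a_k$ at the origin. Those of the $\tilde a_k$ can then be computed by Leibniz's rule. Writing $a(x)=\sum_m a^mx^m$, we replace (3.2) by

$$
|a^m|\le Kb_r(r+1)^{-|m|}\qquad(r\in\mathbb N,\ m\in\mathbb Z_{\ge0}^d).\tag{3.3}
$$

The same two conventions on the constants define $\Omega^1_{\rm AN}$ and $\Omega^2_{\rm AN}$. Let $\Omega_p\subset\Omega^2_{\rm AN}$ consist of the operators with polynomial coefficients. For these one may take $b_r=r!$.

**Theorem 3.2 (Entire coefficients).** *For $\Omega=\Omega^2_{\rm AN}$ and for $\Omega=\Omega_p$,*

$$
\Delta_1^G\not\ni\{\Xi,\Omega^1_{\rm AN}\}\in\Sigma_1^A,\qquad
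\Sigma_1^G\cup\Pi_1^G\not\ni\{\Xi,\Omega\}\in\Delta_2^A.
$$

### 3.2. Unbounded operators on graphs

Let $P_n$ be the projection onto the first $n$ coordinates of $l^2(\mathbb N)$. The class $\hat\Omega$ consists of closed operators $T$ for which the finitely supported vectors form a core of $T$ and $T^*$. The data are the matrix entries, a function $f(n)\ge n$, and a rational null sequence $c_n$ with

$$
\|(I-P_{f(n)})TP_n\|\le c_n,\qquad\|(I-P_{f(n)})T^*P_n\|\le c_n.
$$

Let $\Omega_D$ be its subclass of diagonal operators.

For a connected graph $\mathcal G$ with vertices enumerated by $\mathbb N$, the class $\Omega^{\mathcal G}$ has the same core condition. Its data are the matrix entries and a function $S$ such that $T_{mn}=T_{nm}=0$ for $m>S(n)$. Adding a resolvent bound to the data of $\hat\Omega$ and $\Omega^{\mathcal G}$ gives the classes $\Omega_g$ and $\Omega_g^{\mathcal G}$.

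**Theorem 3.3 (Graphs).** *The problem $\{\mathrm{Sp},\Omega\}$ lies in $\Sigma_1^A\setminus\Delta_1^G$ for $\Omega=\Omega_D,\Omega_g,\Omega_g^{\mathcal G}$. So does $\{\mathrm{Sp}_\epsilon,\Omega\}$ for $\Omega=\Omega_D,\hat\Omega,\Omega^{\mathcal G}$.*

**Remark 3.4.** The proofs give slightly more.

- The upper bounds never use assumption (3).
- In every $\Sigma_1^A$ case, the whole $n$th output lies within $2^{-n}$ of $\Xi(T)$. For pseudospectra it lies inside $\Xi(T)$.
- Each exclusion from $\Delta_1^G$ is in fact an exclusion from $\Pi_1^G$.

## 4. Connection to Previous Work

**The SCI hierarchy:** The hierarchy was developed in [1, 10], and [1] treats Schrödinger operators with bounded potentials under a variation bound. Estimating $\gamma$ through residuals of $T$ and $T^*$, and converting this to a distance through a resolvent bound, comes from [1, 8, 9, 10]. Lemma 5.1 is standard. From [8] we also take the use of a margin $1/n$ to absorb an unknown constant, and the strategy for the lower bounds. Apart from the trigonometric example, the pairs of operators in §7 are those of [8] or minor variants.

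**Computable analysis:** Describing a closed set by the rational balls that meet it is a standard idea [3, 4]. For related results on spectra of self-adjoint operators, see [2, 11]. When $n_0=1$, Lemma 5.2 is a version of the known passage from such a list of balls to a dense sequence [3]. Our selection rule also tolerates an unknown finite number of incorrect stages, as the $\Delta_2^A$ statements require.

**Recent results on computing spectra:** Colbrook and Coote [7] compute spectral types of self-adjoint differential operators, in two or three limits, using compactly supported wavelets. They impose no growth condition, so this benefit of compact support already appears in their work. Buchinger, Lindner and Wittig [5] obtain inner and outer approximations of pseudospectra from localised residuals. The monograph [6] gives a general account of the subject. We have not been able to consult it, and our comparison is with [8], the only proof of Theorem 3.1 that we have seen.

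No result from these works is assumed below.

## 5. Mathematical Preliminaries

A *test sequence* for $T$ is a sequence of non-zero vectors $u_j\in\mathcal D(T)\cap\mathcal D(T^*)$ that is dense in each of the two domains for its graph norm. Put

$$
\rho_j(z)=\frac{\min\{\|(T-z)u_j\|,\ \|(T^*-\bar z)u_j\|\}}{\|u_j\|}.
$$

**Lemma 5.1.** *We have $\gamma=\inf_j\rho_j$. In particular, $\gamma$ is $1$-Lipschitz.*

*Proof.* Let $R=T-z$. By density, $\inf_j\rho_j(z)$ is the smaller of $\inf\|Ru\|$ and $\inf\|R^*u\|$, taken over unit vectors in the respective domains. If $R$ is invertible, so is $R^*$, and both infima equal $\|R^{-1}\|^{-1}$.

Conversely, suppose that both infima are positive. Then $R$ is injective with closed range, and $(\operatorname{ran}R)^\perp=\ker R^*=\{0\}$, so $R$ is invertible. Hence one of the infima vanishes when $z\in\mathrm{Sp}(T)$. Finally, each $\rho_j$ is $1$-Lipschitz. ∎

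Fix a computable list $D_1,D_2,\dots$ of all open discs $D(z,\delta)$ with rational centre $z$ and rational radius $\delta>0$.

**Lemma 5.2 (Selection).** *Suppose that for each $T\in\Omega$ and $n\in\mathbb N$ we can compute a finite family $\mathcal C_n$ of these discs such that, with $X=\Xi(T)$:*

- **(S)** *There is $n_0=n_0(T)$ such that every disc in $\mathcal C_n$ meets $X$ whenever $n\ge n_0$.*
- **(C)** *Every open set meeting $X$ contains a disc that belongs to $\mathcal C_n$ for all large $n$.*

*Then $\{\Xi,\Omega\}\in\Delta_2^A$. If $n_0=1$ for every $T$, then $\{\Xi,\Omega\}\in\Sigma_1^A$.*

*Proof.* Let $Z_{n,\ell}$ be the set of centres of the discs in $\mathcal C_n$ of radius at most $2^{-\ell}$. Let $\ell(n)$ be the largest $\ell\in\{0,\dots,n\}$ such that

$$
Z_{n,\ell}\ \text{ meets each of }D_1,\dots,D_\ell\text{ that belongs to }\mathcal C_n.\tag{5.1}
$$

This condition is vacuous for $\ell=0$. Set $\Gamma_n=Z_{n,\ell(n)}$.

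**Step 1: $\ell(n)\to\infty$.** Fix $\ell$ and $i\le\ell$. If $D_i$ misses $X$, then $D_i\notin\mathcal C_n$ for large $n$, by (S). If $D_i$ meets $X$, apply (C) to an open subset of $D_i$ that meets $X$ and has diameter at most $2^{-\ell}$. This shows that $D_i$ meets $Z_{n,\ell}$ for large $n$. Thus (5.1) holds for all large $n$.

**Step 2: convergence.** Let $x\in\mathbb C$. By (S),

$$
\operatorname{dist}(x,\Gamma_n)\ge\operatorname{dist}(x,X)-2^{-\ell(n)}\qquad(n\ge n_0).
$$

If $s>\operatorname{dist}(x,X)$, then (C) gives a disc $D_i\subset D(x,s)$ that belongs to $\mathcal C_n$ for large $n$. Eventually $\ell(n)\ge i$, so (5.1) gives $\operatorname{dist}(x,\Gamma_n)<s$.

In particular, $\Gamma_n$ is empty for only finitely many $n$, and at those stages we output $\{0\}$. The functions $\operatorname{dist}(\cdot,\Gamma_n)$ converge pointwise to $\operatorname{dist}(\cdot,X)$. They are $1$-Lipschitz, so the convergence is locally uniform and $d_{\rm AW}(\Gamma_n,X)\to0$.

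**Step 3: error control.** Suppose that $n_0=1$. Given $n$, find the first $m\ge n$ with $\ell(m)\ge n$ and $Z_{m,\ell(m)}\neq\emptyset$, and output $\Gamma_n'=Z_{m,\ell(m)}$. By Steps 1 and 2, the search ends and $\Gamma'_n\to X$. Every point of $\Gamma_n'$ is within $2^{-n}$ of $X$. Hence $X_n=X\cup\Gamma'_n$ satisfies $d_{\rm AW}(X_n,X)\le2^{-n}$. ∎

## 6. Construction of Algorithms

### 6.1. A residual test, and operators on graphs

**Proposition 6.1.** *Let the operators in $\Omega$ have a common test sequence $(u_j)$. If $\Xi=\mathrm{Sp}$, assume that a resolvent bound is given. Suppose that for each $T\in\Omega$ there are a constant $K$ and vectors $v_{j,n},\tilde v_{j,n}$ with*

$$
\max\{\|Tu_j-v_{j,n}\|,\ \|T^*u_j-\tilde v_{j,n}\|\}\le Kn^{-2}\|u_j\|\qquad(j,n\in\mathbb N).\tag{6.1}
$$

*Suppose also that, given $j$, $n$ and rational $z$, we can compute the square of*

$$
\rho_{j,n}(z)=\frac{\min\{\|v_{j,n}-zu_j\|,\ \|\tilde v_{j,n}-\bar zu_j\|\}}{\|u_j\|}.
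$$

*Then $\{\Xi,\Omega\}\in\Delta_2^A$. If $K=1$ for every $T$, then $\{\Xi,\Omega\}\in\Sigma_1^A$.*

*Proof.* For the pseudospectrum, put $\theta(z,\delta)=\epsilon$. For the spectrum, put $\theta(z,\delta)=g_m(\delta)$, where $m$ is the least positive integer with $|z|\le m$. Call a rational disc $D(z,\delta)$ *good* if $\gamma(z)<\theta(z,\delta)$. We claim that:

- (a) every good disc meets $X=\Xi(T)$;
- (b) every open set $U$ meeting $X$ contains a good disc.

For the pseudospectrum, both statements hold because $X$ is the closure of the open set $\{\gamma<\epsilon\}$. For the spectrum, (a) follows from (3.1). To prove (b), choose $\lambda\in U\cap X$ and a rational $\delta>0$ with $D(\lambda,2\delta)\subset U$. As rational $z$ tends to $\lambda$, we have $\gamma(z)\to0$, while $\theta(z,\delta)$ takes finitely many values, all positive. Thus $D(z,\delta)$ is eventually good and contained in $U$.

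Let $\mathcal C_n$ consist of those discs $D(z,\delta)$ among $D_1,\dots,D_n$ for which

$$
\min_{j\le n}\rho_{j,n}(z)+\frac1n<\theta(z,\delta).\tag{6.2}
$$

We can decide (6.2) by checking that $\theta-1/n$ is positive and comparing squares. By (6.1), $|\rho_{j,n}-\rho_j|\le K/n^2$.

If $n\ge K$, the left side of (6.2) is at least $\gamma(z)$, by Lemma 5.1. Every disc in $\mathcal C_n$ is then good, so (a) gives (S), with $n_0=1$ when $K=1$.

If $D(z,\delta)$ is good, then $\rho_j(z)<\theta(z,\delta)$ for some $j$. Since $\rho_{j,n}(z)+1/n\to\rho_j(z)$, this disc belongs to $\mathcal C_n$ for all large $n$. So (b) gives (C), and Lemma 5.2 applies. ∎

*Proof of the inclusions in Theorem 3.3.* Let $(u_j)$ list the non-zero finitely supported vectors with rational entries. Given $j$ and $n$, find $p$ with $P_pu_j=u_j$ and $c_p\le n^{-2}$. The finitely supported vectors

$$
v_{j,n}=P_{f(p)}Tu_j,\qquad\tilde v_{j,n}=P_{f(p)}T^*u_j
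$$

can be computed from the matrix entries, and satisfy (6.1) with $K=1$. For graphs, use $f(p)=\max\{p,S(1),\dots,S(p)\}$ and $c_p=0$. Diagonal operators have the resolvent bound $g_m(x)=x$. ∎

### 6.2. Differential operators

We need a test sequence and approximations of the coefficients. Put $L=Nd$, so that all derivatives in assumption (2) have total order at most $L$. Define

$$
w_r(x)=\prod_{i=1}^d\max\{r^2-x_i^2,\,0\}^{L+1}.
$$

This function is of class $C^L$, is supported in $Q_r$, and is a polynomial on $Q_r$.

**Lemma 6.2.** *Let $T$ satisfy (1) and (2), with locally bounded coefficients. The functions $pw_r$, where $r\in\mathbb N$ and $p\ne0$ is a polynomial with rational coefficients, form a test sequence. On these functions, $T$ and $T^*$ are given by their differential expressions.*

*Proof.* The argument is the same for both operators, so consider $T$ and call its differential expression $\tau$. If $\phi_n\to\phi$ in $C^L$ with supports in a fixed cube, then $\phi_n\to\phi$ and $\tau\phi_n\to\tau\phi$ in $L^2$. Apply this to mollifications of $pw_r$. Since $T$ is closed, $pw_r\in\mathcal D(T)$ and $T(pw_r)=\tau(pw_r)$.

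Now let $\phi\in C_0^\infty$ be supported in the interior of $Q_r$. Then $\phi/w_r$, extended by zero, is smooth. The Weierstrass theorem, in its standard form with derivatives, says that polynomials are dense in $C^L(Q_r)$. So there are non-zero rational polynomials $p_n\to\phi/w_r$ in $C^L(Q_r)$. Then $p_nw_r\to\phi$ in $C^L$, and hence in the graph norm. Since $C_0^\infty$ is a core, this proves density. ∎

**Lemma 6.3.** *Divide $[-r,r]$ into $M$ equal intervals, and hence $Q_r$ into $M^d$ cells. Let $a$ be measurable, and let $a_M$ be constant on each cell, equal to the value of $a$ at its lowest corner. Then*

$$
\|a-a_M\|_{L^2(Q_r)}\le d\,(2r)^{d/2}M^{-1/2}\,\mathrm{TV}_r(a).
$$

*Proof.* Fix a coordinate $i$ and write $a=a(x_i,y)$, where $y$ collects the other coordinates. For each of the $M$ closed intervals $J$, let

$$
\omega_i(J)=\sup\{|a(t,y)-a(s,y)|:\ s,t\in J,\ s\le t,\ y\in[-r,r]^{d-1}\}.
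$$

In each variable $j\ne i$, evaluation at $y_j$ equals evaluation at $r$ minus the difference over $[y_j,r]$. Expanding in all these variables gives

$$
a(t,y)-a(s,y)=\sum_{I\ni i}(-1)^{|I|-1}\Delta_{B_I}a,\qquad B_I=[s,t]\times\prod_{j\in I\setminus\{i\}}[y_j,r].
$$

Choose one triple $(s,t,y)$ for each $J$. For fixed $I$, the resulting boxes have disjoint interiors, because their $i$th sides do. Summing over $J$ and taking suprema gives $\sum_J\omega_i(J)\le\mathrm{TV}_r(a)$.

Let $J(x_i)$ be the interval containing $x_i$. Moving from $x$ to the corner of its cell one coordinate at a time, we obtain, almost everywhere,

$$
|a(x)-a_M(x)|\le\sum_{i=1}^d\omega_i(J(x_i)).
$$

The squared $L^2(Q_r)$ norm of the $i$th summand is

$$
\frac{(2r)^d}{M}\sum_J\omega_i(J)^2\le\frac{(2r)^d}{M}\,\mathrm{TV}_r(a)^2.
$$

The triangle inequality completes the proof. ∎

*Proof of the inclusions in Theorems 3.1 and 3.2.* Let $K$ be the constant in (3.2) or (3.3). The algorithm does not use its value.

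**Step 1: the coefficients.** Let $a$ be a coefficient, $r\in\mathbb N$, and $\eta>0$ rational. We compute a function $a^\sharp$, polynomial on each cell of a uniform grid in $Q_r$, with

$$
\|a-a^\sharp\|_{L^2(Q_r)}\le K\eta.\tag{6.3}
$$

For point samples, take $a^\sharp=a_M$ with $M\ge d^2(2r)^db_r^2\eta^{-2}$, and apply Lemma 6.3.

For entire coefficients, apply (3.3) with index $q=(2r)^d$. Since $d|m|\ge m_1+\dots+m_d$,

$$
|a^mx^m|\le Kb_q\,2^{-(m_1+\dots+m_d)}\qquad(x\in Q_r).
$$

Thus $a^\sharp=\sum_{|m|\le M}a^mx^m$ differs from $a$ on $Q_r$ by at most $Kb_q\,d\,2^{d-M}$. Any $M$ with $(2r)^db_q\,d\,2^{d-M}\le\eta$ gives (6.3).

**Step 2: the residuals.** Let $u=u_j=pw_r$ be a test function from Lemma 6.2. On $Q_r$ it is a non-zero polynomial with rational coefficients. We can therefore compute $\|u\|^2$ exactly, and a rational $C$ with $\sum_{|k|\le N}\|\partial^ku\|_\infty\le C\|u\|$. Apply Step 1 with $\eta=1/(Cn^2)$, and set

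$$
v_{j,n}=\sum_{|k|\le N}a_k^\sharp\,\partial^ku,\qquad
\tilde v_{j,n}=\sum_{|k|\le N}\tilde a_k^\sharp\,\partial^ku,
$$

extended by zero outside $Q_r$. Then (6.3) gives (6.1).

The numbers $\|v_{j,n}-zu\|^2$ and $\|\tilde v_{j,n}-\bar zu\|^2$ are finite sums of integrals of known polynomials over rational cubes, so we can compute them exactly. Proposition 6.1 now gives $\Delta_2^A$ for all the classes, and $\Sigma_1^A$ when $K=1$. ∎

## 7. Proofs of the Impossibility Results

**Lemma 7.1.** *Fix $z\in\mathbb C$ and $T\in\Omega$, and write $h(T')=\operatorname{dist}(z,\Xi(T'))$. Suppose that for every finite $F\subset\Lambda$ there is an input $T_F\in\Omega$ agreeing with $T$ on $F$.*

1. *If $h(T_F)\le h(T)-1$ for every $F$, then $\{\Xi,\Omega\}\notin\Pi_1^G$.*
2. *If $h(T_F)\ge h(T)+1$ for every $F$, then $\{\Xi,\Omega\}\notin\Sigma_1^G$.*

*Proof.* Let $\Gamma_n$ be general algorithms converging to $\Xi$. Fix a positive integer $m\ge|z|$, and choose $n\ge m+2$ so large that $s=\operatorname{dist}(z,\Gamma_n(T))$ satisfies $|s-h(T)|\le1/4$. Let $F$ be the set of evaluations that $\Gamma_n$ reads on $T$. Then $\Gamma_n(T_F)=\Gamma_n(T)$.

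If two sets are within $2^{-n}$ in $d_{\rm AW}$, their distances from $z$ differ by at most $2^{m-n}\le1/4$. The $\Pi_1$ condition at $T_F$ would therefore give $s\le h(T_F)+1/4$, which is impossible in case 1. The $\Sigma_1$ condition would give $s\ge h(T_F)-1/4$, which is impossible in case 2. ∎

*Proof of the exclusions in Theorems 3.1–3.3.* Put $\epsilon=0$ if $\Xi=\mathrm{Sp}$, and fix an integer $t\ge1+\epsilon$.

Multiplication by a real, locally bounded, measurable function $\phi$ is self-adjoint, and truncation and mollification show that $C_0^\infty$ is a core. Its spectrum is the essential range of $\phi$, and $\gamma$ is the distance to this set. So we may take $g_m(x)=x$, and

$$
h=\max\{\operatorname{dist}(z,\operatorname{ess\,ran}\phi)-\epsilon,\ 0\}.
$$

Let $F\subset\Lambda$ be finite. For point samples, let $P$ be the set of sample points in $F$, and let $B$ be a unit cube disjoint from $P$. For Taylor data, choose $l\in\mathbb N$ with $2l$ larger than every degree occurring in $F$. Let $T$ and $T_F$ be multiplication by the functions $\phi$ and $\phi_F$ below. Both inputs carry the listed bounds $b_r$, and the constants $A_k=t$, $B_k=0$ where these are part of the data.

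| Classes | $\phi$ | $\phi_F$ | $b_r$ | $z$ | Excluded |
|---|---|---|---|---|---|
| $\Omega^1_{\rm TV},\ \Omega^2_{\rm TV}$ | $0$ | $t\chi_B$ | $t(1+3^d+9^d)$ | $t$ | $\Pi_1^G$ |
| $\Omega^1_{\rm AN}$ | $0$ | $t\sin^{2l}(x_1/l)$ | $t\,9^{r+1}$ | $t$ | $\Pi_1^G$ |
| $\Omega_p,\ \Omega^2_{\rm AN}$ | $0$ | $x_1^{2l}$ | $r!$ | $t$ | $\Pi_1^G$ |
| $\Omega^2_{\rm TV}$ | $0$ | $t(1-\chi_P)$ | $1$ | $0$ | $\Sigma_1^G$ |
| $\Omega_p,\ \Omega^2_{\rm AN}$ | $x_1$ | $x_1-x_1^{2l}$ | $r!$ | $t+1$ | $\Sigma_1^G$ |

We first check that the bounds are admissible.

- The indicator of a cube or a point is a product of one-variable functions, each bounded by $1$ and of variation at most $2$. Hence its $\mathrm{TV}_r$ is at most $\sum_I2^{|I|}\le3^d$. This gives (3.2) with $K=1$ in the first row, and with $K$ depending on $|P|$ in the fourth.
- Since $|\sin w|\le e^{|w|}$, the function $\phi_F$ in the second row is bounded by $te^{2(r+1)}\le t\,9^{r+1}$ on the complex circle $|x_1|=r+1$. Cauchy's estimate gives (3.3) with $K=1$.
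- In the polynomial rows, (3.3) holds for some $K$ because $\sup_r(r+1)^{2l}/r!<\infty$.

In each row, $T$ and $T_F$ agree on $F$. In the first three rows, $h(T)=t-\epsilon\ge1$ and $h(T_F)=0$. In the last two rows, $h(T)=0$, while $\mathrm{Sp}(T_F)$ is $\{t\}$ and a subset of $(-\infty,1]$, respectively. Thus $h(T_F)\ge t-\epsilon\ge1$. Lemma 7.1 gives the last column.

For Theorem 3.3, take $T=0$ and $z=t$. Let $T_F$ have a single non-zero entry, equal to $t$, in a diagonal position not read by $F$. Give both inputs the data $c_n=0$, $S(n)=n$ and $g_m(x)=x$, as required, and the same $f$. Lemma 7.1 again excludes $\Pi_1^G$.

Since $\Delta_1^G\subset\Pi_1^G$, all the stated exclusions follow. ∎
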